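\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\K}{\mathfrak K}
\newcommand{\KH}{\mathfrak K^{\heartsuit}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Approximate \fra\ limits without\\ almost amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a metric-enriched category with separable hom-sets has a generic sequence if and only if it is directed, weakly separable, and has the weak almost amalgamation property. We also characterize generic sequences when the hom-sets have density below the continuum. Both bounds on the hom-sets are optimal. As an application, we renorm $\ell_2$ so that it becomes the generic limit of its finite-dimensional subspaces, although almost amalgamation fails over every subspace of dimension at least two.
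\end{abstract}

\tableofcontents

\section{Introduction}

Consider a category $\K$ in which distances between parallel arrows can be measured, and think of a sequence in $\K$ as a description of a large object. Let two players, Eve and Odd, build a sequence by taking turns in choosing its arrows. A sequence $\vec u$ is \emph{generic} if Odd can force the result to be approximately isomorphic to $\vec u$. The Gurari\u\i\ space and the pseudo-arc arise in this way, and one would like to know which categories have such a sequence.

The main theorem of Kubi\'s~\cite{Kub} concerns directed normed categories with the almost amalgamation property. Such a category has a \fra\ sequence exactly when it is separable, and this sequence is unique, almost homogeneous and weakly universal. Almost amalgamation is a standing assumption there. Our goal is to drop it and to find conditions that are both necessary and sufficient.

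The relevant property asks that, for each object $a$ and each $\eps>0$, there be an arrow $a\to b$ such that any two arrows out of $b$ can be amalgamated over $a$ with error below $\eps$. The arrow may depend on $\eps$. We call this \emph{weak almost amalgamation}. Together with directedness and a weak form of separability, it is equivalent to the existence of a \emph{weak \fra\ sequence} (Theorem~\ref{exist}). Such a sequence is unique and generic, and we compute exactly how homogeneous it is. If the hom-sets are separable, as they are in all the applications in~\cite{Kub}, then there are no other generic sequences, and the game is determined (Theorem~\ref{converse}).

It is natural to hope that the last statement needs no assumption on the hom-sets. It fails already for hom-sets of size $\aleph_1$. Nevertheless, weak almost amalgamation remains necessary as long as the hom-sets have density less than $\cont=2^{\aleph_0}$. In this whole range we characterize generic sequences in terms of countable subcategories (Theorem~\ref{club}). At density $\cont$ a generic sequence may exist without weak almost amalgamation. This is the only case for which we give no criterion.

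Several parts of this picture were known. Weak amalgamation is due to Ivanov~\cite{Iv} and to Kechris and Rosendal~\cite{KR}. Its relation to games was established by Kruckman~\cite{Kr} and by Krawczyk and Kubi\'s~\cite{KK}, and for locally countable categories without a metric by Kubi\'s~\cite{Weak}. We adapt the definitions and several arguments of~\cite{KK,Weak}. The metric theories of Ben Yaacov~\cite{BY} and of Barto\v s and Kubi\'s~\cite{BK} build their limits from almost amalgamation. For Banach spaces, C\'uth, de Rancourt and Doucha~\cite{CRD} proved counterparts of Theorems~\ref{exist} and~\ref{converse}. The same pattern of quantifiers occurs in Rosendal's criterion for comeager orbits (see~\cite{BMT}). As far as we know, Theorem~\ref{club} and the optimality of the two bounds are new even for categories without a metric.

Section~\ref{sec2} fixes the setting. The main results are in Section~\ref{sec3}, where we first work without a norm and then show how to absorb the norm into the category. Section~\ref{sec4} contains the Banach space announced in the abstract and the two examples proving optimality.

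\section{Metric-enriched categories}\label{sec2}

All categories are small and nonempty, and composition is written as juxtaposition. Each hom-set of $\K$ carries a metric $\rho$, possibly taking the value $\infty$, such that:
\begin{enumerate}
\item[(M1)] $\rho(hf,hg)\le\rho(f,g)$ for all compatible arrows.
\item[(M2)] For each $e\colon a\to b$ and $\eps>0$ there is $\delta>0$ such that $\rho(f,g)<\delta$ implies $\rho(fe,ge)<\eps$ for all parallel arrows $f,g$ with domain $b$.
\end{enumerate}
Up to reversing arrows, these are the MU-categories of~\cite{BK}. The metric-enriched categories of~\cite{Kub} are those in which $\delta=\eps$ always works. Every category is metric-enriched by the \emph{discrete} (zero-one) metric. Unless stated otherwise, only (M1) and (M2) are assumed.

\subsection{Sequences and approximate arrows}

A sequence $\vec x$ has objects $x_n$ and bonding arrows $x_n^m\colon x_n\to x_m$ for $n\le m<\omega$. Given an object $a$, consider the symbols $x_n^\infty f$, where $f\colon a\to x_n$, with the pseudometric
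\[
\rho(x_n^\infty f,x_m^\infty g)=\lim_k\rho(x_n^kf,x_m^kg).
\]
The terms on the right are non-increasing by (M1). Let $\K(a,\vec x)$ be the Hausdorff completion of this space. By (M2), composition with a $\K$-arrow on the right extends to the completions. Conditions (M1) and (M2) persist when the left factors are elements of these spaces.

An \emph{approximate arrow} $F\colon\vec x\to\vec y$ is a family $F_n\in\K(x_n,\vec y)$ satisfying $F_mx_n^m=F_n$. It acts by non-expansive maps $\K(a,\vec x)\to\K(a,\vec y)$ sending $x_n^\infty f$ to $F_nf$, and this defines composition. \emph{Isomorphisms} of sequences are always meant in the resulting category. They act by isometries. In the metric-enriched case we get the approximate arrows of~\cite{Kub}, with arrows at distance zero identified: represent $F_n$, up to $2^{-n}$, by an arrow into a sufficiently late term of $\vec y$.

A sequence is isomorphic to each of its subsequences. Sequences that are isomorphic over a subcategory are isomorphic over $\K$. We shall also need the following form of Brown's approximation theorem~\cite{Br}; compare~\cite{BK}.

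\begin{lem}\label{perturb}
Let $\vec x,\vec z$ be sequences with the same objects, let $\sum\eta_n<\infty$, and assume that for each $n$
\begin{equation}\label{small}
\rho(x_n^{n+1}e,z_n^{n+1}e)\le\eta_n\quad\text{for all }e\in\{x_k^n,z_k^n: k\le n\}.
\end{equation}
Then there is an isomorphism $H\colon\vec x\to\vec z$ with $\rho(Hx_0^\infty,z_0^\infty)\le\sum\eta_n$.
\end{lem}

\begin{proof}
Put $H_k=\lim_n z_n^\infty x_k^n$ and $G_k=\lim_n x_n^\infty z_k^n$. In both limits, consecutive terms are at distance at most $\eta_n$. Thus $H,G$ are approximate arrows and the estimate holds. Replacing the factors of $z_n^m$ one at a time, from right to left, we get
$\rho(z_n^mx_k^n,x_k^m)\le\sum_{j\ge n}\eta_j$ for $k\le n\le m$. Hence
\[
GH_k=\lim_n\lim_m x_m^\infty z_n^mx_k^n=x_k^\infty.
\]
By symmetry, $HG_k=z_k^\infty$.
\end{proof}

Suppose both sequences have been built up to their $n$th object. By (M2), there is then $\eps>0$ such that $\rho(x_n^{n+1},z_n^{n+1})<\eps$ guarantees~\eqref{small}. This is how the lemma will be used.

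\subsection{Weak amalgamations and domination}

A category is \emph{directed} if any two objects have arrows into a common object. An arrow $e\colon a\to b$ is \emph{$\eps$-amalgamable} if for all $f\colon b\to x$ and $g\colon b\to y$ there are $p\colon x\to w$ and $q\colon y\to w$ with
\[
\rho(pfe,qge)<\eps.
\]
If $e$ is $\eps$-amalgamable then so is every arrow of the form $he$. We say that $\K$ has the \emph{weak almost amalgamation property} (WAAP) if, for every $\eps>0$, every object is the domain of an $\eps$-amalgamable arrow. The almost amalgamation property is the case in which the identity always works.

A subcategory $\F\subseteq\K$ is \emph{weakly dominating} if:
\begin{enumerate}
\item[(D1)] Every object of $\K$ has an arrow into an object of $\F$.
\item[(D2)] For each object $a$ of $\F$ and $\eps>0$ there is a $\K$-arrow $e\colon a\to b$ such that every $f\colon b\to y$ admits $g\colon y\to c$ and an $\F$-arrow $d\colon a\to c$ with $\rho(gfe,d)<\eps$.
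\end{enumerate}
We call $\K$ \emph{weakly separable} if it has a countable weakly dominating subcategory.

\subsection{The Banach--Mazur game}

Let $\G$ be an isomorphism-invariant class of sequences in $\K$. In the game $\BM(\K,\G)$, Eve chooses an arrow $x_0^1\colon x_0\to x_1$, Odd chooses $x_1^2\colon x_1\to x_2$, and so on. Odd wins if $\vec x\in\G$. When $\G$ is the isomorphism class of $\vec u$, we write $\BM(\K,\vec u)$, and we call $\vec u$ \emph{generic} if Odd has a winning strategy. Restricting the moves to a subcategory $\F$, with the same $\G$, gives the game $\BM(\F,\G)$. The next lemma follows similar results in~\cite{Weak,BK}.

\begin{lem}\label{transfer}
If $\F$ is weakly dominating, then a player has a winning strategy in $\BM(\K,\G)$ if and only if the same player has one in $\BM(\F,\G)$.
\end{lem}

\begin{proof}
Run the two games side by side. The player copies the opponent's moves to the game in which a winning strategy is available, and copies its answers back, by the following rules.

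An $\F$-move $t_{n-1}\colon c_{n-1}\to a_n$ is copied as the $\K$-move $e_nt_{n-1}g_{n-1}$, where $e_n\colon a_n\to b_n$ is given by (D2) for a number $\eps_n>0$. A $\K$-move $f_n\colon b_n\to y_n$ is copied as an $\F$-move $d_n\colon a_n\to c_n$, chosen together with $g_n\colon y_n\to c_n$ so that $\rho(g_nf_ne_n,d_n)<\eps_n$. If the opening move is an $\F$-move $t_{-1}$, let $g_{-1}$ be the identity. If it is a $\K$-move $f_{-1}$, take $g_{-1}$ from (D1) and let $d_{-1}$ be the identity.

The $\K$-play has a tail which is a subsequence of the sequence with arrows $e_0,f_0,g_0,t_0,e_1,\dots$. It is therefore isomorphic to the sequence with arrows $g_0f_0e_0,\ t_0,\ g_1f_1e_1,\ t_1,\dots$. If each $\eps_n$ is chosen small enough, then by Lemma~\ref{perturb} the latter is isomorphic to $d_0,t_0,d_1,t_1,\dots$, a tail of the $\F$-play. So the two plays have the same winner.
\end{proof}

\section{Generic sequences}\label{sec3}

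A sequence $\vec u$ is \emph{weak \fra} in $\K$ if:
\begin{enumerate}
\item[(U)] Every object has an arrow into some $u_n$.
\item[(W)] For each $n$ and $\eps>0$ there is $m\ge n$ such that every $f\colon u_m\to y$ admits $k\ge m$ and $g\colon y\to u_k$ with $\rho(gfu_n^m,u_n^k)<\eps$.
\end{enumerate}
Borrowing a word from~\cite{CRD}, we call such an $m$ an \emph{$(n,\eps)$-guard}. Both $m$ and $k$ may be increased.

\begin{prop}\label{inj}
Condition {\rm(W)} is equivalent to:
\begin{enumerate}
\item[{\rm(W$'$)}] For each $\phi\in\K(a,\vec u)$ and $\eps>0$ there is $h\colon a\to b$ such that every $f\colon b\to y$ admits $\psi\in\K(y,\vec u)$ with $\rho(\psi fh,\phi)<\eps$.
\end{enumerate}
It suffices to check {\rm(W$'$)} for $\phi=u_n^\infty$, $n<\omega$. Being weak \fra\ is invariant under isomorphisms.
\end{prop}

\begin{proof}
Assume (W). Choose $p\colon a\to u_n$ with $\rho(u_n^\infty p,\phi)<\eps/2$, take $\delta$ from (M2) for $p$ and $\eps/2$, and let $m$ be an $(n,\delta)$-guard. Then $h=u_n^mp$ is as required.

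Conversely, take $h\colon u_n\to b$ from (W$'$) for $u_n^\infty$ and $\eps/2$. The case $f=\id_b$ gives, by density, some $m\ge n$ and $p\colon b\to u_m$ with $\rho(ph,u_n^m)<\eps/2$. Given $f\colon u_m\to y$, apply (W$'$) to $fp$. The resulting $\psi$ satisfies $\rho(\psi fu_n^m,u_n^\infty)<\eps$. Approximating $\psi$ by $u_k^\infty g$ with $k$ large, we see that $m$ is an $(n,\eps)$-guard.

Finally, (U) says that each $\K(a,\vec u)$ is nonempty. This condition and (W$'$) are preserved by isomorphisms.
\end{proof}

\subsection{Weak separability}

A \emph{club} is a family of countable subcategories of $\K$, closed under unions of increasing sequences, such that each countable set of arrows is contained in some member. For instance, the countable subcategories closed under countably many given finitary operations form a club. The use of clubs in games goes back to Kueker~\cite{Ku}. The next lemma assumes no form of separability.

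\begin{lem}\label{force}
Let $\K$ be directed with the WAAP and let $\C$ be a club. Each of the players has a strategy making the play a weak \fra\ sequence in some $\F\in\C$.
\end{lem}

\begin{proof}
The player maintains a chain $\F_0\subseteq\F_1\subseteq\cdots$ in $\C$. At each turn the chain is extended so that it contains all moves made so far and all auxiliary arrows $g$ chosen below. Let $\F\in\C$ be its union. At a position ending with $x_t$, any one of the following tasks can be completed in a single move.

(1) \emph{An object $a$ of some $\F_s$ is given.} By directedness, choose $p\colon x_t\to w$ and $g\colon a\to w$. Play $p$.

(2) \emph{Numbers $n\le t$ and $k\ge1$ are given.} Take $\delta$ from (M2) for $x_n^t$ and $1/k$, and play a $\delta$-amalgamable arrow. Then $x_n^{t+1}$ is $1/k$-amalgamable in $\K$.

(3) \emph{A $1/k$-amalgamable arrow $x_n^m$ with $m\le t$ and an arrow $f\colon x_m\to y$ of some $\F_s$ are given.} Choose $g\colon y\to w$ and $p\colon x_t\to w$ with $\rho(gfx_n^m,px_n^t)<1/k$. Play $p$.

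Only countably many tasks appear at each turn, so the player can arrange to complete all of them. Then (1) gives (U) in $\F$, while (2) and (3) give (W) in $\F$.
\end{proof}

\begin{thm}[Existence]\label{exist}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\K$ is directed, weakly separable, and has the WAAP.
\item[(b)] $\K$ has a weak \fra\ sequence.
\end{enumerate}
In this case Odd can force the play to be weak \fra, and every weakly dominating subcategory contains a sequence that is weak \fra\ in $\K$.
\end{thm}

\begin{proof}
Let $\vec u$ be weak \fra. Directedness follows from (U), and the bonding arrows generate a countable weakly dominating subcategory. Given $a$ and $\eps$, pick $\phi\in\K(a,\vec u)$ and take $h$ from (W$'$) for $\eps/2$. For any $f_0,f_1$ composable with $h$ we get $\psi_0,\psi_1$ with $\rho(\psi_0f_0h,\psi_1f_1h)<\eps$. Approximating $\psi_0,\psi_1$ by arrows into a sufficiently late $u_k$ shows that $h$ is $\eps$-amalgamable. This proves (a).

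Assume (a) and fix a countable weakly dominating $\F_*$. Let $\C$ be the club of countable $\F\supseteq\F_*$ in which each object $a$ has an $\F$-arrow $r$ into an object of $\F_*$. Every $\F\in\C$ is weakly dominating: to get (D2) at $a$, apply it in $\F_*$ at the codomain of $r$, with $\delta$ given by (M2) for $r$, and compose with $r$.

We claim that a weak \fra\ sequence $\vec u$ in $\F\in\C$ is weak \fra\ in $\K$. Condition (U) follows from (D1). Given $n$ and $\eps$, let $m$ be an $(n,\eps/2)$-guard in $\F$. Take $\delta$ from (M2) for $u_n^m$ and $\eps/2$, and take $e\colon u_m\to b$ from (D2) for $\delta$. For $f\colon b\to y$ there are $g$ and $d\in\F$ with $\rho(gfe,d)<\delta$. There is then $g'$ with $\rho(g'du_n^m,u_n^k)<\eps/2$. Consequently $\rho(g'gfeu_n^m,u_n^k)<\eps$. So $h=eu_n^m$ witnesses (W$'$) for $u_n^\infty$, which proves the claim.

By Lemma~\ref{force}, Odd can force the play to be weak \fra\ in $\K$. This gives (b). By Lemma~\ref{transfer} and Proposition~\ref{inj}, he can do the same when the moves are restricted to any weakly dominating subcategory.
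\end{proof}

\subsection{Approximate back-and-forth argument}

\begin{lem}\label{bnf}
Let $\vec u,\vec v$ be weak \fra, let $m$ be an $(n,\eps)$-guard of $\vec u$, and let $h\colon u_m\to v_l$. There is an isomorphism $H\colon\vec u\to\vec v$ with
$\rho(Hu_n^\infty,v_l^\infty hu_n^m)<2\eps$.
\end{lem}

\begin{proof}
We build a sequence $\vec z$ whose even terms come from $\vec u$ and whose odd terms come from $\vec v$. Each $z_i^{i+1}$ will consist of the bonding arrow from $z_i$ to a guard for some $\eps_i>0$, followed by an arrow $h_i$. Start with $z_0=u_n$, $z_1=v_l$, $\eps_0=\eps$ and $z_0^1=hu_n^m$.

Suppose that $z_i=u_p$, $z_{i+1}=v_q$ and $z_i^{i+1}=h_iu_p^{p'}$, where $p'$ is a $(p,\eps_i)$-guard. The case of odd $i$ is symmetric. Choose $\eps_{i+1}>0$ and a $(q,\eps_{i+1})$-guard $q'$ of $\vec v$. Applying (W) to $v_q^{q'}h_i$, find $k>p'$ and $h_{i+1}\colon v_{q'}\to u_k$ such that
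\[
\rho(h_{i+1}v_q^{q'}h_iu_p^{p'},u_p^k)<\eps_i.
\]
Put $z_{i+2}=u_k$ and $z_{i+1}^{i+2}=h_{i+1}v_q^{q'}$.

Each $z_i^{i+2}$ is thus $\eps_i$-close to the corresponding bonding arrow of $\vec u$ or $\vec v$. For $i\ge1$ the number $\eps_i$ is chosen freely after $\vec z$ has been built up to $z_i$. We can therefore apply Lemma~\ref{perturb} to the even terms and to the odd terms, with arbitrarily small errors apart from the initial $\eps$. Using (M2) for $z_0^1$, we obtain isomorphisms $A\colon\vec u\to\vec z$ and $B\colon\vec v\to\vec z$ with
\[
\rho(Au_n^\infty,z_0^\infty)<3\eps/2\quad\text{and}\quad\rho(Bv_l^\infty z_0^1,z_0^\infty)<\eps/2.
\]
Take $H=B^{-1}A$.
\end{proof}

An arrow $h$ as above exists by (U). Together with Theorem~\ref{exist}, this gives:

\begin{thm}[Uniqueness]\label{unique}
Any two weak \fra\ sequences in $\K$ are isomorphic, and each of them is generic.
\end{thm}

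Without almost amalgamation, two arrows $i,j\colon a\to u_n$ may lie in distant orbits of the automorphism group of $\vec u$. The failure of amalgamation is the only reason for this, as the following formula shows.

\begin{thm}[Homogeneity]\label{homog}
Let $\vec u$ be weak \fra\ and let $i,j\colon a\to u_n$. Then
\[
\inf_{H\in\operatorname{Aut}(\vec u)}\rho(Hu_n^\infty i,u_n^\infty j)
=\sup_{m\ge n}\ \inf_{p,q}\ \rho(pu_n^mi,qu_n^mj),
\]
where $p,q$ range over all pairs of parallel arrows with domain $u_m$.
\end{thm}

\begin{proof}
Denote the right-hand side by $\Delta$. Given $H$ and $m$, approximate $Hu_m^\infty$ by $u_k^\infty p$ with $k$ large and put $q=u_m^k$. This proves that the left-hand side is at least $\Delta$.

For the other inequality, assume $\Delta<\infty$ and fix $\eta>0$. Choose $\delta$ so that $2\delta$ satisfies (M2) for both $i$ and $j$, with $\eta$ in place of $\eps$. Let $m$ be an $(n,\delta)$-guard and pick $p,q$ with $\rho(pu_n^mi,qu_n^mj)<\Delta+\eta$. By (W) there is $g$ with $\rho(gqu_n^m,u_n^k)<\delta$. Lemma~\ref{bnf}, applied to $gp$, gives an automorphism $H$ with $\rho(Hu_n^\infty,u_k^\infty gpu_n^m)<2\delta$. The triangle inequality yields $\rho(Hu_n^\infty i,u_n^\infty j)\le\Delta+3\eta$.
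\end{proof}

In particular, both sides are at most $\eps$ whenever $i=i'e$ and $j=j'e$ for an $\eps$-amalgamable arrow $e$.

\subsection{Weak universality}

Weak \fra\ sequences need not receive arrows from all sequences, even for the discrete metric~\cite{KK}. Call $\vec x$ \emph{amalgamable} if for each $n$ and $\eps>0$ some $x_n^m$ is $\eps$-amalgamable. Under almost amalgamation every sequence has this property.

\begin{thm}\label{univ}
If $\vec u$ is weak \fra\ and $\vec x$ is amalgamable, then there is an approximate arrow $\vec x\to\vec u$.
\end{thm}

\begin{proof}
Choosing a subsequence inductively, we may assume that $x_n^{n+1}$ is $\eps_n$-amalgamable, where $\eps_n$ is so small that $2\eps_n$-close elements of $\K(x_n,\vec u)$ become $2^{-n}$-close after composition with any $x_k^n$, $k\le n$.

We define $f_n\in\K(x_{n+1},\vec u)$ and write $\phi_n=f_nx_n^{n+1}$. Take $f_0$ from (U). Given $f_n$, conditions (W$'$) and (M2) provide $h\colon x_{n+1}\to b$ such that each $p\colon b\to w$ admits $\psi\in\K(w,\vec u)$ with $\rho(\psi phx_n^{n+1},\phi_n)<\eps_n$. Choose $p\colon b\to w$ and $q\colon x_{n+2}\to w$ with $\rho(phx_n^{n+1},qx_n^{n+2})<\eps_n$, take the corresponding $\psi$, and set $f_{n+1}=\psi q$. Then $\rho(\phi_{n+1}x_n^{n+1},\phi_n)<2\eps_n$. Hence the limits $F_k=\lim_n\phi_nx_k^n$ exist and form an approximate arrow.
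\end{proof}

\subsection{Necessity}

We now show that the conditions of Theorem~\ref{exist} cannot be weakened. Eve's diagonalization in the first proof and the binary tree in the second are modeled on~\cite{KK}.

\begin{thm}\label{converse}
Assume that the hom-sets of $\K$ are separable. For every sequence $\vec u$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\vec u$ is weak \fra.
\item[(b)] $\vec u$ is generic.
\item[(c)] Eve has no winning strategy in $\BM(\K,\vec u)$.
\end{enumerate}
Consequently, $\K$ has a generic sequence if and only if it is directed, weakly separable, and has the WAAP.
\end{thm}

\begin{proof}
Only (c)$\Rightarrow$(a) remains to be proved. If (U) fails, Eve wins by starting from an object that has no arrow into $\vec u$. If (W) fails, Proposition~\ref{inj} gives $n$ and $\eps$ such that each $h\colon u_n\to b$ admits $f_h\colon b\to y$ with
\begin{equation}\label{kill}
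\rho(\psi f_hh,u_n^\infty)\ge\eps\quad\text{for all }\psi\in\K(y,\vec u).
\end{equation}
Whenever an object $x_t$ appears in the play, Eve fixes a countable dense set $D_t\subseteq\K(u_n,x_t)$. To each pair $(t,d)$ with $d\in D_t$ she devotes one later turn. If the position at that turn ends with $x_s$, she plays $f_h$ for $h=x_t^sd$.

Suppose that $H\colon\vec x\to\vec u$ is an isomorphism. There are $t$ and $d\in D_t$ with $\rho(x_t^\infty d,H^{-1}u_n^\infty)<\eps$. For the corresponding $s$ and $h$, the element $\psi=Hx_{s+1}^\infty$ satisfies $\psi f_hh=Hx_t^\infty d$. This contradicts~\eqref{kill}, so Eve wins.
\end{proof}

For larger hom-sets, weak separability has to be replaced by a condition saying that almost all countable subcategories have the same limit.

\begin{thm}\label{club}
Assume that every hom-set of $\K$ has density less than $\cont$. A sequence $\vec u$ is generic if and only if
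\begin{enumerate}
\item[(i)] $\K$ is directed and has the WAAP, and
\item[(ii)] there is a club $\C$ such that every $\F\in\C$ has a weak \fra\ sequence that is isomorphic to $\vec u$ over $\K$.
\end{enumerate}
For categories with the WAAP, the equivalence holds with no restriction on the hom-sets.
\end{thm}

\begin{proof}
Assume (i) and (ii). By Lemma~\ref{force}, Odd can make the play weak \fra\ in some $\F\in\C$. By Theorem~\ref{unique} applied to $\F$, such a play is isomorphic to $\vec u$.

Now let $\Sigma$ be a winning strategy for Odd. Since Eve may start anywhere, $\vec u$ satisfies (U), so $\K$ is directed. Suppose that no arrow with domain $a$ is $\eps$-amalgamable, and let Eve open with $\id_a$. At each of her later turns, with the position ending at $x_t$, she has two moves $f_0,f_1$ such that
\[
\rho(pf_0x_0^t,qf_1x_0^t)\ge\eps
\]
for all compatible $p,q$. By density, the inequality also holds when $p,q$ are arrows into $\vec u$. Following both options at every turn against $\Sigma$, we get plays indexed by $r\in2^\omega$. Each of them has an isomorphism $H^r$ onto $\vec u$. Looking at the turn where two plays split, we see that the points $H^r_0\in\K(a,\vec u)$ are at pairwise distances at least $\eps$. However, the density of $\K(a,\vec u)$ is at most the sum of the densities of the spaces $\K(a,u_n)$. This sum is less than $\cont$, because $\cont$ has uncountable cofinality. The contradiction proves (i), and it is the only place where the bound on density is used.

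Fix functions choosing witnesses for directedness, a $1/k$-amalgamable arrow for each object and each $k$, and the amalgamations which these arrows allow. Let $\C$ be the club of countable subcategories closed under these functions and under $\Sigma$. Each $\F\in\C$ is directed and has the WAAP. By Lemma~\ref{force}, applied to $\F$ and the club $\{\F\}$, Eve can play inside $\F$ against $\Sigma$ so that the result is weak \fra\ in $\F$. As $\Sigma$ is winning, the result is isomorphic to $\vec u$.
\end{proof}

\subsection{Norms}

Let $\pr{\KH}{\K}$ be a normed category in the sense of~\cite{Kub}. That is, $\K$ is metric-enriched, $\KH$ is a subcategory containing all objects, and
\[
\mu(f)=\inf\{\rho(jf,i): i,j\in\KH\}.
\]
An approximate arrow $F\colon\vec x\to\vec y$ between $\KH$-sequences is a \emph{$0$-arrow} if each $F_n$ is a limit of elements $y_k^\infty f$ with $\mu(f)\to0$. A \emph{$0$-isomorphism} is a $0$-arrow with an inverse that is a $0$-arrow. To ensure that $0$-arrows compose, we assume
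\begin{equation}
\mu(fg)\le\mu(f)+\mu(g).\tag{N}
\end{equation}
This is trivial if $\KH=\K$, and it follows from almost amalgamation by~\cite[Prop.~2.7]{Kub}.

We define weak \fra\ sequences in $\KH$, weakly dominating subcategories of $\KH$, and weak separability \emph{for the pair} $\pr{\KH}{\K}$ by making two changes. In (U) and (D1) we ask for arrows of arbitrarily small norm. In (W) and (D2) the arrows $e,f$ belong to $\KH$, and for every $\eta>0$ the arrow $g$ can be found with $\mu(g)<\eta$.

The norm can be absorbed into the objects. Let $\K^+$ have as objects the pairs $(a,r)$, where the \emph{radius} $r$ is a positive rational. Its arrows $(a,r)\to(b,s)$ are the $\K$-arrows $f\colon a\to b$ with
\[
\mu(f)+s\le r.
\]
By (N) this is a category, and it inherits the metric. An arrow out of $(a,r)$ has norm less than $r$. Conversely, every $f\colon a\to b$ with $\mu(f)<r$ is an arrow $(a,r)\to(b,s)$ for all small $s$, so we usually leave the radius of the codomain unspecified. For $\F\subseteq\KH$, let $\F^+$ consist of the objects and arrows of $\K^+$ that come from $\F$. A \emph{lift} $\vec x^{\,+}$ of a $\KH$-sequence $\vec x$ is obtained by attaching non-increasing radii $r_n\to0$.

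\begin{lem}\label{plus}
Assume {\rm(N)}.
\begin{enumerate}
\item[(a)] The approximate arrows $\vec x^{\,+}\to\vec y^{\,+}$ are precisely the $0$-arrows $\vec x\to\vec y$.
\item[(b)] $\K^+$ is directed if and only if $\KH$ is, and likewise for the WAAP.
\item[(c)] If $\F$ is weakly dominating for the pair, then $\F^+$ is weakly dominating in $\K^+$.
\item[(d)] $\vec u$ is weak \fra\ for the pair if and only if $\vec u^{\,+}$ is weak \fra\ in $\K^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The space $\K^+((a,r),\vec y^{\,+})$ is the closure of $\{y_k^\infty f:\mu(f)<r\}$ in $\K(a,\vec y)$. So every $0$-arrow is an arrow of the lifts. Conversely, for an arrow of the lifts, $F_n=F_mx_n^m$ is approximated by arrows of norm less than $r_m$, for every $m\ge n$.

(b) Suppose that $p,q$ have a common codomain and norms less than $\eps$. There are $j_0,i_0\in\KH$ with $\rho(j_0p,i_0)<\eps$. By (N), there are $j_1,i_1\in\KH$ with $\rho(j_1j_0q,i_1)<\eps$. Setting $k=j_1j_0$, $p'=j_1i_0$ and $q'=i_1$, we get
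\begin{equation}\label{straight}
k,p',q'\in\KH,\qquad\rho(kp,p')<\eps,\qquad\rho(kq,q')<\eps.
\end{equation}
This shows that directedness passes from $\K^+$ to $\KH$. The converse is clear.

Let $e\colon a\to b$ be $\eps$-amalgamable in $\KH$, and view it as an arrow $(a,r)\to(b,s)$ with $s<\eps$. Given arrows $f_0,f_1$ out of $(b,s)$, choose $i_t,j_t\in\KH$ with $\rho(j_tf_t,i_t)<\eps$ for $t=0,1$. Next choose $p,q\in\KH$ with $\rho(pi_0e,qi_1e)<\eps$. The arrows $pj_0,qj_1$ show that $e$ is $3\eps$-amalgamable in $\K^+$.

Conversely, let $\eps$ be rational and let $e\colon(a,\eps)\to(b,s)$ be $\eps$-amalgamable in $\K^+$. Choose $i,j\in\KH$ with $\rho(je,i)<\eps$. Given $f,g\in\KH$ composable with $i$, there are $p,q$ of norm less than $\eps$ with $\rho(pfje,qgje)<\eps$. Then~\eqref{straight} gives $\rho(p'fi,q'gi)<5\eps$. Thus $i$ is $5\eps$-amalgamable in $\KH$.

(c) Condition (D1) is immediate. Given $(a,r)$ and $\eps$, take $e\colon a\to b$ from (D2) for the pair, and give $b$ a radius $s<\min(r,\eps)$. For $f\colon(b,s)\to(y,t)$ choose $i,j\in\KH$ with $\rho(jf,i)<\eps$. There are $g$ and $d\in\F$ with $\mu(g)<t$ and $\rho(gie,d)<\eps$. Then $gj$ is an arrow out of $(y,t)$ and $\rho(gjfe,d)<2\eps$.

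(d) The two versions of (U) agree. Let $m$ be an $(n,\eps)$-guard for the pair, increased so that $r_m<\eps$. The computation in (c), with $e=u_n^m$ and $d=u_n^k$ for large $k$, shows that $m$ is an $(n,2\eps)$-guard of $\vec u^{\,+}$. Conversely, let $m$ be a guard of $\vec u^{\,+}$. Given $f\colon u_m\to y$ in $\KH$ and $\eta>0$, give $y$ a radius below $\min(r_m,\eta)$. The arrow $g$ provided by (W) then has norm less than $\eta$.
\end{proof}

\begin{thm}\label{normed}
Let $\pr{\KH}{\K}$ be a normed category satisfying {\rm(N)}.
\begin{enumerate}
\item[(1)] It has a weak \fra\ sequence if and only if it is weakly separable and $\KH$ is directed and has the WAAP. The sequence can then be found in any weakly dominating subcategory.
\item[(2)] A weak \fra\ sequence $\vec u$ is unique up to a $0$-isomorphism. In the game with moves in $\KH$, Odd can force the play to be $0$-isomorphic to $\vec u$.
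\item[(3)] If the hom-sets of $\K$ are separable and a $\KH$-sequence $\vec u$ is not weak \fra, then Eve can force the play not to be $0$-isomorphic to $\vec u$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\vec u$ is weak \fra, its bonding arrows witness weak separability. The other two conditions follow from Theorem~\ref{exist} and parts (b), (d) of Lemma~\ref{plus}. Conversely, assume the three conditions and let $\F$ be weakly dominating. By (b), (c) and Theorem~\ref{exist}, $\F^+$ contains a weak \fra\ sequence of $\K^+$. Its radii tend to zero by (U), so it is a lift and (d) applies. This proves (1). Uniqueness follows from (a), (d) and Theorem~\ref{unique}.

In (2) and (3), the player in question wins $\BM(\K^+,\vec u^{\,+})$ by Theorem~\ref{unique} or~\ref{converse}. The category $\KH$ is weakly dominating for the pair. By (c) and Lemma~\ref{transfer}, the player therefore also wins with moves in $(\KH)^+$. To use this strategy in $\KH$, halve the radius at each move of the opponent. The auxiliary play is a lift of the actual one, and (a) completes the proof.
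\end{proof}

Let us see how this contains the results of~\cite[Section~3]{Kub}. If $\KH$ has almost amalgamations, an arrow out of $u_n$ can first be amalgamated with $u_n^m$. So (W) holds with $m=n$, and weak \fra\ sequences are exactly the \fra\ sequences of~\cite{Kub}. Moreover, arrows of norms below $\eps$ and $\delta$ can be amalgamated by $\KH$-arrows with error below $\eps+\delta$ \cite[Prop.~2.5]{Kub}. This bounds the right-hand side in Theorem~\ref{homog} for $\K^+$, giving almost homogeneity. It also makes every lift amalgamable, so Theorem~\ref{univ} gives weak universality.

\section{Applications}\label{sec4}

\subsection{A renorming of the Hilbert space}

A separable Banach space $X$ is \emph{guarded \fra}~\cite{CRD} if for each finite-dimensional $E\subseteq X$ and $\eps>0$ there are a finite-dimensional $F$ with $E\subseteq F\subseteq X$ and $\delta>0$ with the following property. For any two $(1+\delta)$-isomorphic embeddings $S,T\colon F\to X$, some surjective linear isometry $U$ of $X$ satisfies $\|(US-T)|_E\|<\eps$. The examples discussed in~\cite{RF} are even \emph{cofinally \fra}, which means, roughly, that one can take $F=E$ along a cofinal family of subspaces. The space below has no such family, and we are not aware of an earlier example of this kind.

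Let $\mathfrak B_X$ be the category of finite-dimensional subspaces of $X$ and linear isometric embeddings, with $\rho(f,g)=\|f-g\|$.

\begin{thm}\label{banach}
There is a real Banach space $X$ isomorphic to $\ell_2$ such that:
\begin{enumerate}
\item[(1)] $X$ is the closed union of a chain that is weak \fra, hence generic, in $\mathfrak B_X$.
\item[(2)] $X$ is guarded \fra\ and its only linear isometries are $\pm\id$.
\item[(3)] Every subspace $F$ with $2\le\dim F<\infty$ has a linear isometric embedding $T\colon F\to X$ with $\|T-\id_F\|>1/2$ and $\|T+\id_F\|>1/2$. Moreover, $\id_F$ is not $1/4$-amalgamable in $\mathfrak B_X$.
\end{enumerate}
\end{thm}

Controlling isometries by small changes of the unit ball is a classical device, see~\cite{Be}. The idea of leaving the last level of a finite piece undecided comes from an example of Pouzet, presented in~\cite{Weak}.

Take a Hilbert space $\mathcal H$ with norm $|\cdot|$ and orthonormal basis $p_0,p_1,q_1,p_2,q_2,\dots$. Put $a_0=p_0$ and $V_0=\{a_0\}$. For $n\ge1$ put
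\[
a_n=\tfrac12(\sqrt3\,p_n+p_{n-1}),\qquad b_n=\tfrac12(\sqrt3\,q_n+p_{n-1}),\qquad V_n=\{a_n,b_n\}.
\]
These are unit vectors whose mutual inner products lie in $[0,1/2]$, and $\pr{a_n}{b_n}=1/4$. The vectors of $V_{n+1}$ have a positive inner product with $a_n$ and are orthogonal to $b_n$. Fix numbers $\lambda_n\le1.01$ strictly decreasing to $1$, and let $X$ be $\mathcal H$ with the norm
\[
\|x\|=\max\Bigl\{|x|,\ \sup_n\max_{v\in V_n}\lambda_n|\pr xv|\Bigr\}.
\]
The same formula on the Hilbert sum $\mathcal H\oplus\ell_2$ defines a space $X'\supseteq X$. Let $E_n$ be the span of $V_0\cup\dots\cup V_n$, which equals the span of $p_0,p_1,q_1,\dots,p_n,q_n$. Since $a_n,b_n$ tend weakly to zero, only finitely many of them affect the norm of any given finite-dimensional subspace of $X'$.

\begin{lem}\label{rigid}
Every linear isometric embedding $T\colon E_{m+1}\to X'$ equals $\pm\id$ on $E_m$.
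\end{lem}

\begin{proof}
The norm $\|Tx\|$ is the maximum of $|Tx|$ and finitely many terms $|\ell_i(x)|$ with $\ell_i$ linear. Near $q_1$ we have $\|x\|=|x|$. So the polynomial
$(|x|^2-|Tx|^2)\prod_i(|x|^2-\ell_i(x)^2)$
vanishes on an open subset of $E_{m+1}$, and one of its factors is zero. As $\dim E_{m+1}>1$, it is the first one. Hence $T$ preserves inner products.

We show by induction that $T$ permutes $V_n\cup-V_n$ for each $n\le m+1$. For $v\in V_n$ we have $\|Tv\|=\lambda_n>1=|Tv|$. Thus $\lambda_n=\lambda_k|\pr{Tv}w|$ for some $w\in V_k$, and necessarily $k\le n$. If $k<n$, then $w=\pm Tv'$ with $v'\in V_k$, so $|\pr{Tv}w|\le1/2$, which is impossible. Hence $k=n$ and $Tv=\pm w$.

Changing the sign of $T$, assume $Ta_0=a_0$. Suppose that $Ta_n=a_n$ and $n<m$. The inner products with $a_n$ show that $T$ permutes $V_{n+1}$. The vector $Ta_{n+2}$ is orthogonal to $b_{n+1}$ but not to $Ta_{n+1}$. So $T$ fixes $a_{n+1}$ and $b_{n+1}$, and the lemma follows by induction.
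\end{proof}

\begin{proof}[Proof of Theorem~\ref{banach}]
We first construct some embeddings. Given a finite-dimensional $F\subseteq X$, take $n$ such that
\begin{equation}\label{top}
\lambda_k|\pr xv|\le|x|\quad\text{for all }x\in F,\ k>n,\ v\in V_k.
\end{equation}
Let $P$ be the orthogonal projection onto $E_n$. Let $\sigma$ be either the identity of $E_n$ or, if $n\ge1$, the reflection of $E_n$ exchanging $p_n$ and $q_n$. In both cases $\sigma$ permutes each $V_k$ with $k\le n$. Let $R$ map an orthonormal basis of $(\id-P)F$ to normalized sums of disjoint blocks of sixteen vectors $q_k$ with $k>n$. Define $T=\sigma P+R(\id-P)$ on $F$.

Then $|Tx|=|x|$. For $v\in V_k$ we have $\pr{Tx}v=\pr x{\sigma v}$ if $k\le n$, and $|\pr{Tx}v|\le(\frac12+\frac14)|x|$ if $k>n$. By~\eqref{top}, $T$ preserves $\|\cdot\|$. Its range lies in some $E_l$.

(1) The construction proves (U) for the chain $(E_n)$. Let $f\colon E_{m+1}\to F$ be an arrow of $\mathfrak B_X$. By Lemma~\ref{rigid}, $f=\theta\id$ on $E_m$ with $\theta=\pm1$. Construct $T$ with $n\ge m$ and $\sigma=\id$. Then $\theta Tf$ is the identity on $E_m$, which proves (W).

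(2) The statement about isometries follows from Lemma~\ref{rigid}. Let $T_j\colon E_{m+1}\to X$ be $(1+\delta_j)$-isomorphic embeddings with $\delta_j\to0$. Along a subsequence, $T_j$ converges pointwise weakly to some $S$, and the quadratic forms $|T_jx-Sx|^2$ converge. Write their limit as $|Qx|^2$ with $Q\colon E_{m+1}\to\ell_2$ linear, and put $T_\infty x=(Sx,Qx)\in X'$. Then $|T_jx|\to|T_\infty x|$ and $\pr{T_jx}v\to\pr{T_\infty x}v$ for each $v\in\mathcal H$. Omitting the levels beyond $N$ changes the norm by a factor of at most $\lambda_N$, so $\|T_jx\|\to\|T_\infty x\|$. Thus $T_\infty$ is isometric. By Lemma~\ref{rigid}, $S=\pm\id$ and $Q=0$ on $E_m$, so the subsequence converges in norm to $\pm\id$ there.

It follows that, for small $\delta$, every $(1+\delta)$-isomorphic embedding of $E_{m+1}$ into $X$ is as close as we wish to $\pm\id$ on $E_m$. Given $E$ and $\eps$, choose $m$ such that the unit ball of $E$ is within $\eps/10$ of $E_m$. Then $F=E+E_{m+1}$ and a small $\delta$ witness that $X$ is guarded \fra.

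(3) Take the least $n\ge0$ satisfying~\eqref{top}. If $n\ge1$, there are $x\in F$ and $v\in V_n$ with $|x|=1$ and $|\pr xv|>0.99$. Let $\sigma$ be the reflection and $w=\sigma v$. Then
\[
|\pr{Tx}w|>0.99\quad\text{and}\quad|\pr xw|\le\tfrac14+\sqrt{1-0.99^2}<0.4,
\]
so $\|Tx\pm x\|>0.59>\|x\|/2$. If $n=0$, choose $x\in F$ orthogonal to $a_0$ with $|x|=1$. Taking the blocks far enough, we get $|\pr{Tx}x|\le1/2$, so $\|Tx\pm x\|\ge1>\|x\|/2$.

Finally, choose $l$ such that $TF\subseteq E_l$ and the unit ball of $F$ is within $1/10$ of $E_l$. Regard $T$ and the inclusion as arrows from $F$ to $Y=F+E_{l+1}$. By Lemma~\ref{rigid}, any arrows $p,q$ out of $Y$ equal $\pm\id$ on $E_l$. So $qT=\pm T$, while $p|_F$ is within $1/5$ of $\pm\id_F$. Hence $\|p|_F-qT\|>1/4$.
\end{proof}

\subsection{A tower of groups}

In $\mathfrak B_X$ condition (W) happens to hold with no error. The next example shows that in general both the guard and the error are needed. It also shows that the bound in Theorem~\ref{club} is optimal. It is built from a standard tower whose $\varprojlim^1$ vanishes although the Mittag-Leffler condition fails.

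Let $A_n$ be the group of all $t\in(\mathbb Z/2)^\omega$ vanishing on $\{0,\dots,n-1\}$. The category $\mathfrak T$ has the natural numbers as objects. Its hom-sets are $\mathfrak T(n,m)=A_n$ for $n\le m$ and empty otherwise, and composition is addition. Let $\vec u$ be the sequence $0\to1\to2\to\cdots$ with zero arrows. Let $d(s,t)=2^{-i}$, where $i$ is the first coordinate at which $s\ne t$ differ.

\begin{prop}
With the metric $d$, the sequence $\vec u$ is weak \fra, although almost amalgamation fails over every object. With the discrete metric, $\vec u$ is still generic, the hom-sets have size at most $\cont$, and the WAAP fails.
\end{prop}

\begin{proof}
Elements of $A_m$ are within $2^{-m}$ of zero. So (W) holds for $d$ with $g=0$ whenever $2^{-m}<\eps$, and (U) is clear.

Let $e\colon n\to m$ be any arrow. Let $f,g\colon m\to m+1$ be zero and the $m$th unit vector. For all $p,q\in A_{m+1}$, the sums $p+f+e$ and $q+g+e$ differ at coordinate $m$. This proves both negative statements.

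Odd can force the objects $x_k$ of the play to tend to infinity. Then $s_k=\sum_{j\ge k}x_j^{j+1}$ is a finite sum in each coordinate, and it is an automorphism of the object $x_k$. Since $s_{k+1}+x_k^{k+1}=s_k$, these automorphisms form a natural isomorphism from $\vec x$ onto a sequence with zero arrows. The latter shares a subsequence with $\vec u$.
\end{proof}

\subsection{A long rational line}

Our last example shows that separability of the hom-sets in Theorem~\ref{converse} cannot be replaced by any weaker bound on their density.

\begin{prop}
There are directed categories $\mathfrak L$ and $\mathfrak L'$ of size $\aleph_1$, with the discrete metric and with strict amalgamations, such that:
\begin{enumerate}
\item[(1)] $\mathfrak L$ has a generic sequence but no weak \fra\ sequence.
\item[(2)] For some $\vec u$, neither player has a winning strategy in $\BM(\mathfrak L',\vec u)$.
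\end{enumerate}
\end{prop}

\begin{proof}
Fix $S\subseteq\omega_1$ containing $0$ and $1$. Let $L$ be the ordered sum of blocks $L_\alpha$, $\alpha<\omega_1$, where $L_\alpha$ is a copy of $\mathbb Q$ if $\alpha\in S$ and of $\mathbb Q\cap[0,\infty)$ otherwise. For $\alpha\ge1$ put $I_\alpha=\bigcup_{\beta<\alpha}L_\beta$. If $\alpha\in S$, the orders $I_1$, $I_\alpha$, $I_{\alpha+1}\setminus I_1$ and $I_{\alpha+1}\setminus I_\alpha$ are countable, dense and without endpoints. By Cantor's theorem, some automorphism $g_\alpha$ of $L$ maps $I_1$ onto $I_\alpha$. If $\alpha\notin S$, there is no such automorphism, because $I_\alpha$ has a supremum and $I_1$ does not. Let $G$ be the group generated by the $g_\alpha$, so that $|G|\le\aleph_1$.

Let $\mathfrak L_S$ be the category whose objects are the points of $L$ and whose arrows $p\to q$ are the elements $g\in G$ with $g(p)\le q$. It is directed. Two arrows $f,g$ with a common domain are amalgamated by $f^{-1},g^{-1}$, regarded as arrows into a large enough point.

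A sequence $\vec x$ is naturally isomorphic to the non-decreasing sequence of points $y_n=(x_0^n)^{-1}(x_n)$ with all bonding arrows equal to $1\in G$. Let $J(\vec x)$ be the initial segment generated by these points. An arrow between two such normalized sequences is a single element of $G$ mapping one segment into the other. So $\vec x$ and $\vec x'$ are isomorphic exactly when $J(\vec x)$ and $J(\vec x')$ lie in one $G$-orbit. Fix $\vec u$ with $J(\vec u)=I_1$. A play with $J(\vec x)=I_\alpha$ is isomorphic to $\vec u$ if and only if $\alpha\in S$. Note that a player can make $y_{n+1}$ any point above $y_n$, by playing $(x_0^n)^{-1}$ as an arrow into that point.

No normalized sequence $\vec y$ satisfies (W). Indeed, take $z$ above all $y_n$ and $f=1\colon y_m\to z$. For $\eps=1$, condition (W) would force $g=1$ and hence $z\le y_k$. By Proposition~\ref{inj}, $\mathfrak L_S$ has no weak \fra\ sequence.

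For (1), take $S=\omega_1$. Odd wins by moving to a higher block at each turn.

For (2), take $S$ stationary and co-stationary. Fix a strategy of either player, and let the opponent use only the moves described above, which are coded by points of $L$. Since each $I_\alpha$ is countable, there is a closed unbounded set of limit ordinals $\alpha$ such that the strategy keeps the points $y_n$ in $I_\alpha$ as long as the opponent does. For each such $\alpha$ the opponent can achieve $J(\vec x)=I_\alpha$. We can choose $\alpha$ inside or outside $S$, so the strategy is not winning.
\end{proof}

\end{document}
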